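# Universal Correlations between Eigenvalues of Random Matrices with a Singular Spectral Distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing proofs of the Brézin–Zee formula for the smoothed connected correlation of eigenvalues assume that the limiting eigenvalue distribution has a density. We prove the formula, together with Gaussian fluctuations, for every one-cut potential whose limiting distribution is a doubling measure, singular or not. It holds for all matrix sizes $N$ outside a set of density zero. This restriction is necessary: for an explicit Hölder continuous potential in the same class, the formula fails along $N=2^k$.

---

Brézin and Zee [1] found that the smoothed correlation between eigenvalues of a large random matrix depends on the potential only through the endpoints of the spectrum. Let $\phi$ be an $N\times N$ Hermitian matrix with distribution
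$$P(\phi)\propto\exp(-N\operatorname{Tr}V(\phi)),\tag{1}$$
and let $\rho_c(x,y)$ be the covariance of the density $N^{-1}\sum_i\delta(x-\lambda_i)$ at $x$ and $y$. Suppose that the spectrum fills one interval, scaled to $[-2,2]$. Their formula is
$$\rho_c^{\rm smooth}(x,y)=-\frac1{2\pi^2N^2}\,\frac{4-xy}{(x-y)^2\sqrt{(4-x^2)(4-y^2)}}.$$
We smooth by integrating against test functions. With $\Delta f=(f(x)-f(y))/(x-y)$, the formula becomes
$$\operatorname{Cov}(\operatorname{Tr}f(\phi),\operatorname{Tr}g(\phi))\to C(f,g)=\frac12\iint\Delta f\,\Delta g\,d\omega,\qquad d\omega=\frac{(4-xy)\,dx\,dy}{2\pi^2\sqrt{(4-x^2)(4-y^2)}},\tag{2}$$
where the integral is over $[-2,2]^2$.

The formula was also obtained by other methods [2,3], and Kobayakawa, Hatsugai, Kohmoto and Zee [4] tested it numerically for sextic potentials. Johansson [5] proved it for polynomial potentials. It has been extended to analytic potentials [6] and to potentials with finitely many derivatives [7]. Breuer and Duits [8] reduced it to the convergence of recurrence coefficients, for which one can use asymptotics of polynomials with varying weights [9–11]. To our knowledge, all published results for (1) require the limiting eigenvalue distribution to have a density that is positive apart from finitely many points. Singular weights independent of $N$, with examples and counterexamples, are treated in [8], but that is a different problem.

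In this paper we remove the need for a density. Let $V$ be continuous, with $V(x)/\log|x|\to\infty$ as $|x|\to\infty$. Let $\mu$ be its equilibrium measure, that is, the limiting eigenvalue distribution, and put $U(z)=-\int\log|z-x|\,d\mu(x)$. After adding a constant to $V$, the usual one-cut assumption reads
$$\operatorname{supp}\mu=[-2,2],\qquad V+2U=0\ \text{ on }[-2,2],\qquad V+2U>0\ \text{ elsewhere}.\tag{3}$$
Then $\mu$ has no atoms and $U$ is continuous on $\mathbb C$ [12]. In place of smoothness we ask only for monic polynomials $P_N$ of degree $N$ with
$$\sup_N\int_{-2}^2P_N(x)^2\,e^{-NV(x)}\frac{dx}{\sqrt{4-x^2}}<\infty.\tag{4}$$
We call $\mu$ *doubling* if $\mu(2I)\le K\mu(I)$ for all intervals $I\subset[-2,2]$, where $2I$ is the concentric interval of twice the length. Every doubling probability measure on $[-2,2]$ satisfies (3) for some $V$, for instance $V=-2U+(|x|-2)_+^2$.

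**Theorem 1.** *Assume (3) and (4). Condition (4) holds in particular whenever $\mu$ is doubling. There is a set $\mathcal N$ of positive integers, of density one, with the following property. Let $f,g$ be real and locally Lipschitz, with derivatives of at most polynomial growth. As $N\to\infty$ in $\mathcal N$, formula (2) holds, and $\operatorname{Tr}f-\langle\operatorname{Tr}f\rangle$ converges in law to a centered Gaussian with variance $C(f,f)$.*

**Theorem 2.** *Let $t>0$ be small, and let $R_j$ be the $j$th iterate of*
$$R(x)=\frac{(x-2t)^2}{1+t^2-tx}-2,$$
*with $R_0(x)=x$. The function*
$$V(x)=\sum_{j\ge0}2^{-j}\log\big(1+t^2-tR_j(x)\big),\qquad|x|\le2,\tag{5}$$
*extends to a locally Hölder potential satisfying (3), whose equilibrium measure is doubling and purely singular. Along $N=2^k$, formula (2) fails for some polynomials $f,g$.*

For the potential (5), the formula is thus true for almost all $N$ and false along a subsequence. The proof of Theorem 1 uses no asymptotic form of the orthogonal polynomials. The obstruction to (2) is a reflection amplitude, in the sense of the spectral theory of Jacobi matrices [13]. When $N$ increases by one, the amplitude at $x$ acquires the phase $2\pi\mu([x,2])$. Different points therefore dephase, and we exploit this through Wiener's lemma, as in the RAGE theorem [14]. The known Cesàro convergence in the degree for a fixed regular weight [15] does not apply, because our weight changes with $N$.

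First, we verify (4) for doubling measures, by the standard discretization of a potential at centers of mass [9].

**Lemma 1.** *If $\mu$ is doubling and (3) holds, there are monic $P_N$ of degree $N$ with $P_N^2e^{-NV}$ bounded on $[-2,2]$, uniformly in $N$.*

*Proof.* Doubling gives [16] constants $c,\gamma>0$ such that, for intervals $J\subset I\subset[-2,2]$,
$$\frac{\mu(J)}{\mu(I)}\le c\Big(\frac{|J|}{|I|}\Big)^\gamma,\qquad\frac{|J|}{|I|}\le c\Big(\frac{\mu(J)}{\mu(I)}\Big)^\gamma.\tag{6}$$
Divide $[-2,2]$ into consecutive intervals $I_1,\dots,I_N$ of mass $1/N$, and let $P_N$ vanish at their centers of mass $x_j$. Fix $x\in I_i$. Then $\log|P_N(x)|+NU(x)=\sum_je_j$, where
$$e_j=\log|x-x_j|-N\int_{I_j}\log|x-y|\,d\mu(y).$$
Let $H_j$ be the smallest interval containing $x$ and $I_j$. If $|H_j|\ge2|I_j|$, Taylor expansion about $x_j$ gives $e_j\le2|I_j|^2/|H_j|^2$. Otherwise
$$e_j\le N\int_{I_j}\log\frac{2|I_j|}{|x-y|}\,d\mu(y),$$
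which is bounded by the first inequality in (6). In both cases $e_j\le c'|I_j|^2/|H_j|^2$.

Consider the block $2^p\le j-i<2^{p+1}$. The intervals $H_j$ in it are nested and have masses between $2^p/N$ and $2^{p+1}/N$. By (6) their lengths are comparable, and $|I_j|/|H_j|=O(2^{-p\gamma})$. Comparability gives $\sum|I_j|/|H_j|=O(1)$ over the block, so the block contributes at most $O(2^{-p\gamma})$. Summing over $p$, and treating $j<i$ in the same way, bounds $\sum_je_j$ from above. Since $V=-2U$ on the support, the lemma follows. ∎

Next, we pass to the unit circle $\mathbb T$, with normalized Lebesgue measure $m$. For $|\zeta|<1$ put
$$D(\zeta)=\exp\Big(-\int\log(1-x\zeta+\zeta^2)\,d\mu(x)\Big).\tag{7}$$
Then $D(0)=1$ and $|\zeta D(\zeta)|=e^{U(\zeta+1/\zeta)}$. Because $U$ is continuous and $\mu$ has no atoms, $\log D$ extends continuously to the closed disc. For $0\le\theta\le\pi$,
$$|D(e^{i\theta})|^2=e^{-V(2\cos\theta)},\qquad\arg D(e^{i\theta})=\pi\mu([2\cos\theta,2])-\theta.\tag{8}$$
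Also $D(\bar\zeta)=\overline{D(\zeta)}$. Hence $\Theta=\zeta^2D/\bar D$ is continuous and unimodular on $\mathbb T$. Since $\mu$ has no gap, $\Theta$ takes each value at most twice.

Let $\Phi_n$ be the monic orthogonal polynomials for $|D|^{2N}dm$. Let $\kappa_n$ be their squared norms, and put $\Phi_n^*=\zeta^n\overline{\Phi_n}$ on $\mathbb T$. We use the standard relations [17]
$$\Phi_{n+1}=\zeta\Phi_n-\alpha_n\Phi_n^*,\qquad\kappa_{n+1}=(1-\alpha_n^2)\kappa_n,\tag{9}$$
$$\int Q\,\overline{\Phi_n^*}\,|D|^{2N}dm=Q(0)\,\kappa_n\qquad(\deg Q\le n).\tag{10}$$
The Verblunsky coefficients $\alpha_n\in(-1,1)$ are real by symmetry. By (10), $\kappa_n$ is the minimum of $\|QD^N\|^2$ over $\deg Q\le n$, $Q(0)=1$, where the norm is that of $L^2(m)$. In particular $\kappa_n\ge1$. Write $\alpha_{N,j}$ for $\alpha_{2N+j}$ computed with the weight $|D|^{2N}$. The following lemma is the main step.

**Lemma 2.** *Assume (3) and (4). For every $j\in\mathbb Z$, the sequence $|\alpha_{N,j}|$ tends to zero in Cesàro mean over $N$.*

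*Proof.* Let $\mathsf M$ be the limit of the Cesàro averages over $N$ along a free ultrafilter. It is a positive, normalized, shift-invariant linear functional on bounded sequences, and it ignores finitely many terms. It suffices to show that $\mathsf M|\alpha_{N,j}|=0$ for every such $\mathsf M$.

With $n=2N+k$, define unit vectors in $L^2(m)$ by
$$u_{N,k}=\kappa_n^{-1/2}\Phi_n^*D^N,\qquad v_{N,k}=\Theta^N\,\overline{u_{N,k}}=\kappa_n^{-1/2}\zeta^{-k}\Phi_nD^N,$$
and put $\ell_{N,k}=\log\kappa_n$. The trial polynomial $\zeta^NP_N(\zeta+1/\zeta)$ and (4) give a constant $\Lambda$ with $0\le\ell_{N,k}\le\Lambda$ for all $k\ge0$. Since $\ell_{N,k}$ is nonincreasing in $k$,
$$\varepsilon_k=\Big(\mathsf M\ell_{N,k}-\lim_{l\to\infty}\mathsf M\ell_{N,l}\Big)^{1/2}\longrightarrow0\qquad(k\to\infty).$$

*(i) Slow variation.* For $l\ge k\ge0$, (10) gives $(u_{N,k},u_{N,l})=e^{-(\ell_{N,k}-\ell_{N,l})/2}$. Hence $\|u_{N,k}-u_{N,l}\|^2\le\ell_{N,k}-\ell_{N,l}$, and
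$$\mathsf M\|u_{N,k}-u_{N,l}\|\le\varepsilon_k.\tag{11}$$
Given $\delta>0$, choose a polynomial $r$ with $r(0)=1$ and $|rD-1|\le\delta$ on $\mathbb T$. For $l\ge k+\deg r$, apply (10) with the weight $|D|^{2N+2}$ to $Q=r\Phi^*_{2N+k}$, where the second factor belongs to the weight $|D|^{2N}$. This gives
$$(rD\,u_{N,k},\,u_{N+1,l})=e^{-(\ell_{N,k}-\ell_{N+1,l})/2}.$$
Therefore $\|u_{N,k}-u_{N+1,l}\|^2\le2\delta+\ell_{N,k}-\ell_{N+1,l}$. By shift invariance, the mean of the right side is at most $2\delta+\varepsilon_k^2$. Combining this with (11) and letting $\delta\to0$, we obtain
$$\mathsf M\|u_{N+1,k}-u_{N,k}\|\le2\varepsilon_k.\tag{12}$$

*(ii) Dephasing.* For continuous $\chi$ with $|\chi|\le1$, put
$$S_{N,k}(\chi)=\int\chi\,|u_{N,k}|^2dm,\qquad T_{N,k}(\chi)=\int\chi\,\Theta^N\,\overline{u_{N,k}}^{\,2}dm=(\chi v_{N,k},u_{N,k}).$$
Here $T$ is the reflection amplitude. Replacing $u_{N,k}$ by another unit vector $u'$ changes either integral by at most $2\|u_{N,k}-u'\|$. We claim that, as $l\to\infty$,
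$$\mathsf M\Big|S_{N,l}(\chi)-\int\chi\,dm\Big|\to0,\qquad\mathsf M|T_{N,l}(\chi)|\to0.\tag{13}$$
For $j\ge1$, (10) gives $(\zeta^ju_{N,l},u_{N,l+j})=0$, so $\mathsf M|S_{N,l}(\zeta^j)|\le\varepsilon_l$ by (11). Complex conjugation and uniform approximation prove the first claim.

For the second claim, shift invariance and (12) give, for $p\ge0$,
$$\mathsf M|T_{N,l}(\chi)|=\mathsf M|T_{N+p,l}(\chi)|\le\mathsf M|T_{N,l}(\chi\Theta^p)|+4p\,\varepsilon_l.$$
Average over $0\le p<L$, apply the Cauchy–Schwarz inequality, and write $|T|^2$ as a double integral. The result is
$$\mathsf M|T_{N,l}(\chi)|\le4L\varepsilon_l+\Big(\mathsf M\iint\Gamma_L(\zeta,\zeta')\,|u_{N,l}(\zeta)|^2|u_{N,l}(\zeta')|^2\,dm\,dm\Big)^{1/2},$$
where
$$\Gamma_L(\zeta,\zeta')=\Big|\frac1L\sum_{p=0}^{L-1}\big(\Theta(\zeta)/\Theta(\zeta')\big)^p\Big|.$$
The continuous function $\Gamma_L$ is a uniform limit of sums of products of functions of one variable. By the first claim, the right side tends to $(\iint\Gamma_L\,dm\,dm)^{1/2}$ as $l\to\infty$. Since $\Theta(\zeta)\ne\Theta(\zeta')$ for almost every pair, this tends to zero as $L\to\infty$. Thus (13) holds.

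By passing to a finite net, (13) remains true if $\chi=\chi_N$ varies with $N$ in a compact subset of the unit ball of $C(\mathbb T)$. For such $\chi_N$ and any $k\ge0$, (11) and (13) yield
$$\mathsf M\Big|S_{N,k}(\chi_N)-\int\chi_N\,dm\Big|\le2\varepsilon_k,\qquad\mathsf M|T_{N,k}(\chi_N)|\le2\varepsilon_k.\tag{14}$$

*(iii) Indices $j\ge0$.* Fix $0\le j<k$, and drop the index $N$ from $u$ and $v$. Read backwards, (9) says
$$\binom{u_i}{v_i}=\frac1{\sqrt{1-\alpha_{N,i}^2}}\begin{pmatrix}1&\alpha_{N,i}\zeta^{i+1}\\ \alpha_{N,i}\zeta^{-i-1}&1\end{pmatrix}\binom{u_{i+1}}{v_{i+1}}.$$
On $\mathbb T$ these matrices lie in $SU(1,1)$. Their product over $j\le i<k$ therefore has rows $(\bar A,E)$ and $(\bar E,A)$, with $|A|^2-|E|^2=1$. Applying the factors in turn to $(0,1)^{\mathsf T}$ gives $E/A=\zeta^{j+1}F_j$, where
$$F_k=0,\qquad F_i=\frac{\alpha_{N,i}+\zeta F_{i+1}}{1+\alpha_{N,i}\zeta F_{i+1}}.$$
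This is the Schur algorithm. The function $F_j$ is analytic on the closed disc, with $|F_j|<1$ and $F_j(0)=\alpha_{N,j}$.

Put $\chi_N=E/\bar A$. Then $|\chi_N|=|F_j|$ on $\mathbb T$, so $\alpha_{N,j}^2\le\int|\chi_N|^2dm$. Moreover $\chi_N$ depends continuously on $\alpha_{N,j},\dots,\alpha_{N,k-1}$, and $1-\alpha_{N,i}^2\ge e^{-\Lambda}$. Hence $\chi_N$ and $|\chi_N|^2$ stay in compact sets. Since $|A|\ge1$,
$$1\ge\|u_j/\bar A\|^2=\|u_k+\chi_Nv_k\|^2=1+S_{N,k}(|\chi_N|^2)+2\operatorname{Re}T_{N,k}(\chi_N).$$
Now (14) gives $\mathsf M\alpha_{N,j}^2\le6\varepsilon_k$. Letting $k\to\infty$ proves the lemma for $j\ge0$.

*(iv) Negative indices.* Suppose that $\mathsf M|\alpha_{N,i}|=0$ for all $i\ge j$. By (9) and (10), $\|u_i-u_{i+1}\|^2\le2\alpha_{N,i}^2$, so $\mathsf M\|u_j-u_l\|=0$ for all $l\ge j$. Then (13) gives $\mathsf M|T_{N,j}(\zeta^j)|=0$. But (10) shows that
$$T_{N,j}(\zeta^j)=\Phi_{2N+j}(0)=-\alpha_{N,j-1}.$$
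Downward induction finishes the proof. ∎

We now return to the real line. Let $s(x)=\sqrt{4-x^2}$ on $[-2,2]$ and $s=0$ elsewhere, and put
$$d\tau_N=e^{-NV}dx\ \text{ on }\mathbb R,\qquad d\sigma_N=e^{-NV}dx/s\ \text{ on }[-2,2].$$
Let $p_n$ be the orthonormal polynomials of $\tau_N$, with
$$xp_n=a_{n+1}p_{n+1}+b_np_n+a_np_{n-1}.$$
Let $h_n$ be the squared norm of the monic polynomial of degree $n$, so that $a_n^2=h_n/h_{n-1}$. Tildes denote the same objects for $\sigma_N$. Up to a constant, $\sigma_N$ is the image of $|D|^{2N}dm$ under $x=2\cos\theta$. The Geronimus relations [17, Theorem 13.1.7] give
$$\begin{aligned}\tilde a_n^2&=(1-\alpha_{2n-3})(1-\alpha_{2n-2}^2)(1+\alpha_{2n-1}),\\ \tilde b_n&=(1-\alpha_{2n-1})\alpha_{2n}-(1+\alpha_{2n-1})\alpha_{2n-2}.\end{aligned}\tag{15}$$

Call $\tau_N$ *free* along a sequence of sizes if $a_{N+k}\to1$ and $b_{N+k}\to0$ for every $k\in\mathbb Z$. In that case
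$$\int\chi\,p_{N+i}\,p_{N+j}\,d\tau_N\to\int\chi(\zeta+1/\zeta)\,\zeta^{i-j}\,dm\tag{16}$$
for continuous $\chi$ of polynomial growth. For polynomials this follows from the recurrence. It extends to the remaining $\chi$ by approximation, because the limiting measures have compact support. The same definition and conclusion apply to $\sigma_N$.

**Lemma 3.** *Assume (3), and fix a sequence of sizes. If $\sigma_N$ is free, so is $\tau_N$. If $\tau_N$ is free, then $\tilde a_N\to1$.*

*Proof.* Let $P$ be a real polynomial of degree at most $N+k$, with $k\ge0$. The function $G=\zeta^{N+k}P(\zeta+1/\zeta)D^N$ lies in the Hardy space $H^2$, and $\|G\|^2=\pi^{-1}\int P^2d\sigma_N$. Using $|G(\zeta)|^2\le\|G\|^2/(1-|\zeta|^2)$ at real $\zeta$, we get
$$\int_{|x|>2}P^2d\tau_N\le\delta_N\int P^2d\sigma_N,\qquad\delta_N=\int_{|x|>2}\frac{|x|^{2k+1}e^{-N(V+2U)}}{\pi\sqrt{x^2-4}}\,dx.\tag{17}$$
By (3) and dominated convergence, $\delta_N\to0$.

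On $\mathbb T$ we have $s(\zeta+1/\zeta)=|1-\zeta^2|$, which has geometric mean one. Given $\varepsilon>0$, Szegő's theorem provides real even polynomials $w=\sum w_i\zeta^i$ and $y=\sum y_i\zeta^i$ with $w_0=y_0=1$ and
$$\int|w|^2|1-\zeta^2|\,dm<1+\varepsilon,\qquad\int|y|^2|1-\zeta^2|^3dm<1+\varepsilon.$$
Below, $n=N+k$ for a fixed $k\in\mathbb Z$.

Suppose that $\sigma_N$ is free. The polynomial $P=\sum w_i\tilde p_{n-i}$ has the leading coefficient of $\tilde p_n$. Hence (16) and (17) give
$$h_n/\tilde h_n\le\int P^2d\tau_N\le1+\varepsilon+o(1).$$
With $Y=\sum y_i\tilde p_{n+2+i}$, orthogonality and the Cauchy–Schwarz inequality give
$$\frac{\tilde h_{n+2}}{h_n}=\Big(\int(4-x^2)p_nY\,d\sigma_N\Big)^2\le\int s\,p_n^2\,d\sigma_N\int s^3Y^2d\sigma_N\le1+\varepsilon+o(1).$$
Since $\tilde h_{n+2}/\tilde h_n\to1$, it follows that $h_n/\tilde h_n\to1$, and so $a_n\to1$.

Consequently $P=c\,p_n+r$, where $c\to1$, $\deg r<n$ and $\int r^2d\tau_N\le\varepsilon+o(1)$. Expand
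$$\int xP^2d\tau_N=c^2b_n+c\,a_n\int rp_{n-1}\,d\tau_N+\int xPr\,d\tau_N.$$
By (16) and (17), the left side tends to zero because $w$ is even, and $\int x^2P^2d\tau_N\le4(1+\varepsilon)+o(1)$. Thus $\limsup|b_n|=O(\sqrt\varepsilon)$, and $\tau_N$ is free.

Conversely, suppose that $\tau_N$ is free. The trial polynomial $(4-x^2)\sum y_ip_{n-2-i}$ gives $\tilde h_n/h_{n-2}\le1+\varepsilon+o(1)$. With $Y=\sum w_ip_{n+i}$, we split the integral at $\pm2$ and use (17):
$$\Big(\frac{h_n}{\tilde h_n}\Big)^{1/2}=\int\tilde p_nY\,d\tau_N\le\Big(\int sY^2d\tau_N\Big)^{1/2}+o(1)\le\sqrt{1+\varepsilon}+o(1).$$
Therefore $\tilde h_n/h_n\to1$ for each $k$, and $\tilde a_N\to1$. ∎

**Lemma 4.** *If $\tau_N$ is free along a sequence of sizes, the conclusions of Theorem 1 hold along it. Conversely, if (2) holds along a sequence for all polynomials, then $\tau_N$ is free along it.*

*Proof.* The eigenvalues form a determinantal process. By the Christoffel–Darboux formula, the covariance in (2) equals $\frac12\iint\Delta f\,\Delta g\,d\omega_N$, where
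$$d\omega_N=a_N^2\big(p_N(x)p_{N-1}(y)-p_{N-1}(x)p_N(y)\big)^2d\tau_N(x)\,d\tau_N(y).$$
Let $\nu$ be the arcsine law on $[-2,2]$. If $\tau_N$ is free, (16) shows that $\omega_N$ converges, with all moments, to $2(1-xy/4)\,\nu\otimes\nu=\omega$. The function $\Delta f\,\Delta g$ has polynomial growth and is continuous off the diagonal, which is an $\omega$-null set. This proves (2).

For polynomial $f$, Breuer and Duits [8, Corollary 2.2] proved that such convergence of the recurrence coefficients, along a subsequence, implies the central limit theorem along it. Their variance $\sum_{k\ge1}k|\hat f_k|^2$, in terms of the Fourier coefficients of $f(2\cos\theta)$, is the usual series for $C(f,f)$. For general $f$, choose polynomials $p$ whose derivatives tend to $f'$ boundedly and almost everywhere on $[-2,2]$. Then $\lim_N\operatorname{Var}\operatorname{Tr}(f-p)=C(f-p,f-p)$ is arbitrarily small, and the central limit theorem follows.

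For the converse, let $h(x,y)$ be a symmetric polynomial. Write
$$(x-y)^2h=\sum_i\big(f_i(x)g_i(y)+g_i(x)f_i(y)\big)$$
with polynomials $f_i,g_i$. Setting $y=x$ gives $\sum f_ig_i=0$, whence $h=-\sum\Delta f_i\,\Delta g_i$. So (2) for polynomials implies that all moments of $\omega_N$ converge to those of $\omega$. The total masses give $a_N\to1$.

For a polynomial $f$, let $X_0,X_1,X_2$ be the $\tau_N$-integrals of $fp_N^2$, $fp_{N-1}^2$ and $fp_Np_{N-1}$. Then
$$\iint f(x)\,d\omega_N=a_N^2(X_0+X_1),\qquad\tfrac12\iint\Delta f\,d\omega_N=a_NX_2,$$
$$\iint f(x)f(y)\,d\omega_N=2a_N^2(X_0X_1-X_2^2).$$
The left sides have the same limits as in the free case. Hence $X_2\to\frac12\int xf\,d\nu$, $X_0+X_1\to2\int f\,d\nu$ and $X_0X_1\to(\int f\,d\nu)^2$. It follows that $X_0$ and $X_1$ both tend to $\int f\,d\nu$. Running the recurrence up and down from $p_N,p_{N-1}$ expresses each $a_{N+k}$ and $b_{N+k}$ through finitely many of these integrals, continuously near their free values. Thus $\tau_N$ is free. ∎

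*Proof of Theorem 1.* Lemma 1 gives (4) for doubling measures. By Lemma 2, the bounded sequence $\sum_j2^{-|j|}|\alpha_{N,j}|$, with undefined terms omitted, tends to zero in Cesàro mean. It therefore tends to zero along a set $\mathcal N$ of density one. By (15), $\sigma_N$ is free along $\mathcal N$. Lemmas 3 and 4 complete the proof. ∎

We turn to the exceptional sizes. The construction adapts the method of polynomial mappings [18] to a Blaschke product, in such a way that the dephasing is undone whenever $N$ is a power of two.

*Proof of Theorem 2.* Put $q=1-t\zeta$ and $B=\zeta(\zeta-t)/q$, and let $B_j$ be the iterates of $B$. Then $B+1/B=R(\zeta+1/\zeta)$. On $\mathbb T$ we have $B=\zeta^2\bar q/q$. By the Schwarz lemma, $B_j\to0$ locally uniformly in the disc. Define
$$D=\prod_{j\ge0}(1-tB_j)^{-2^{-j}},\qquad\text{so that}\qquad D^2=(D\circ B)/q^2.\tag{18}$$
On $\mathbb T$, the function $-\log|D|^2$ is (5) evaluated at $x=2\cos\theta$.

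Let $\beta(\theta)=2\theta-2\arg q(e^{i\theta})$ be the lift of $B$ to the line. It is expanding, since $\beta'=1+(1-t^2)/|q|^2$. The continuous odd function $\vartheta(\theta)=\theta+\arg D(e^{i\theta})$ satisfies $\vartheta\circ\beta=2\vartheta$ by (18). Hence $\vartheta=\lim2^{-j}\beta_j$, where $\beta_j$ are the iterates of $\beta$, and $\vartheta$ is nondecreasing.

Let $\hat\mu=d\vartheta/2\pi$ on $\mathbb T$. The map $B$ doubles the $\hat\mu$-mass of every arc on which it is injective. Every arc has an iterate covering $\mathbb T$, so $\hat\mu$ has full support. Given a short arc $I$, take the last $j$ for which $\beta_j(2I)$ has length at most one. By bounded distortion for smooth expanding maps, the length of $\beta_j(I)$ is bounded below. Therefore
$$\hat\mu(2I)/\hat\mu(I)=\hat\mu(B_j(2I))/\hat\mu(B_j(I))$$
is bounded, and $\hat\mu$ is doubling.

The measure $\hat\mu$ is invariant and ergodic for $B$, since $\vartheta$ conjugates $B$ to $\zeta\mapsto\zeta^2$. So is $m$, since $B$ is inner, $B(0)=0$ and $B_j\to0$. The two measures differ because $D\not\equiv1$. They are therefore mutually singular, as in [19].

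The image $\mu$ of $\hat\mu$ under $x=2\cos\theta$ is doubling and singular. By (8), the function (7) formed from $\mu$ has the same boundary argument as (18), and the same value at zero. The two functions thus coincide, and (5) equals $-2U$ on $[-2,2]$. The extension $V=-2U+(|x|-2)_+^2$ satisfies (3). It is locally Hölder continuous by the first inequality in (6).

In this paragraph, let $\Phi_n$ be the monic polynomial of degree $n$ for the weight $|D|^n$. The orthogonality of $\Phi_n^*$ to $\zeta,\dots,\zeta^n$ means that
$$\Phi_n^*|D|^n=\overline{g_1}+\zeta^ng_2,\qquad g_1,g_2\in H^2,\quad g_2(0)=0.$$
The polynomial $Q=q^n\,\Phi_n^*\circ B$ has degree at most $2n$, and $Q(0)=1$. By (18),
$$Q|D|^{2n}=\overline{(g_1\circ B)/q^n}+\zeta^{2n}(g_2\circ B)/q^n.$$
Hence $Q=\Phi_{2n}^*$, and so $\Phi_{2n}=q^n\,\Phi_n\circ B$. Iterating from $n=1$, we obtain for $2N=2^k$ the exact formula
$$\frac{\Phi_{2N}}{\Phi_{2N}^*}=\frac{B_k-\alpha_*}{1-\alpha_*B_k},\qquad\alpha_*=\frac{\int\zeta|D|\,dm}{\int|D|\,dm}=\frac t2+O(t^2).\tag{19}$$
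The expansion of $\alpha_*$ follows from $|D|=1+t\sum_j2^{-j}\operatorname{Re}B_j+O(t^2)$ and $B_j'(0)=(-t)^j$.

Now fix the weight $|D|^{2N}$ again. By (9), the ratios $\Psi_n=\Phi_n/\Phi_n^*$ satisfy
$$\Psi_n(0)=-\alpha_{n-1},\qquad\zeta\Psi_{n-1}=\frac{\Psi_n+\alpha_{n-1}}{1+\alpha_{n-1}\Psi_n}.$$
Thus (19) gives $\alpha_{2N-1}=\alpha_*$ and $\zeta\Psi_{2N-1}=B_k$. Since $B_k\to0$, both $\alpha_{2N-2}$ and $\alpha_{2N-3}$ tend to zero. By (15),
$$\tilde a_N^2\to1+\alpha_*\ne1.$$
Lemma 3 shows that $\tau_N$ is not free along the powers of two. By Lemma 4, formula (2) fails for some polynomials. ∎

The numerical study [4] also considered the distribution
$$P(\phi)\propto\exp\big(-N\operatorname{Tr}V(\phi)-(\operatorname{Tr}W(\phi))^2\big),\tag{20}$$
with $W$ a polynomial. Formula (2) was expected there to hold unchanged, but the agreement was poorer. In fact there is a correction of rank one. For analytic off-critical data, the dependence of the covariance on such interactions is known [20]. Theorem 1 gives it for singular spectral distributions too.

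**Corollary.** *Suppose that, for some real $c$, the potential $V+2cW$ satisfies the hypotheses of Theorem 1, and that its equilibrium measure has $\int W\,d\mu=c$. Then, along a set of $N$ of density one, the covariance of $\operatorname{Tr}f$ and $\operatorname{Tr}g$ in (20) tends to*
$$C(f,g)-\frac{2\,C(f,W)\,C(W,g)}{1+2\,C(W,W)}.\tag{21}$$

*Proof.* The ensemble (20) is the ensemble (1) for $V+2cW$, reweighted by $\exp(-(\operatorname{Tr}W-Nc)^2)$. We first show that, in the ensemble (1), $d_N=\langle\operatorname{Tr}W\rangle-Nc$ is bounded along $\mathcal N$.

By (4) and (17), $h_N$ is bounded. Let $x_1,\dots,x_N$ be the zeros of $p_N$. The function
$$G=(1-\zeta^2)^{1/2}D^N\prod_{i=1}^N(1-x_i\zeta+\zeta^2)$$
has $G(0)=1$ and $\|G\|^2\le h_N/\pi$. Each Taylor coefficient of $\log G$ at zero is therefore bounded in $N$. The coefficient of $\zeta^j$ in $\log(1-x\zeta+\zeta^2)$ has degree exactly $j$ in $x$. By (7), $\sum_iW(x_i)-Nc$ is then bounded.

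The $x_i$ are the eigenvalues of the $N\times N$ truncation of the Jacobi matrix $J$. The mean $\langle\operatorname{Tr}W\rangle$ is the sum of the first $N$ diagonal entries of $W(J)$. It differs from $\sum_iW(x_i)$ by a fixed polynomial in finitely many $a_{N+k}$ and $b_{N+k}$. So $d_N$ is bounded along $\mathcal N$.

Pass to any subsequence on which $d_N\to d$. By Theorem 1, the centered traces of $f,g,W$ converge jointly to a Gaussian vector, and so do their second moments. Their squares are thus uniformly integrable, and the bounded continuous reweighting passes to the limit. Reweighting the Gaussian vector by $e^{-(X_W+d)^2}$, where $X_W$ is its last coordinate, gives the covariance (21) for every $d$. ∎

We conclude that the Brézin–Zee correlation survives when the eigenvalues have no limiting density at all, provided that a set of sizes of density zero is discarded. Theorem 2 shows that this set can be infinite. Our argument gives no rate of convergence, and it concerns fixed test functions rather than windows shrinking to the level spacing. We do not know whether (4) can be omitted.

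When the spectrum has a gap, the phase $\mu([x,2])$ is constant across it and the dephasing step fails. In that case the correlations are known to oscillate with $N$ [21].

The Wigner ensemble with entries $\pm1$, for which [4] found disagreement, is not of the form (1). Its correlation contains an additional term that involves the fourth cumulant of the entries [22].

---

[1] E. Brézin and A. Zee, Nucl. Phys. B **402**, 613 (1993).

[2] J. Ambjørn, J. Jurkiewicz and Yu. Makeenko, Phys. Lett. B **251**, 517 (1990).

[3] C. W. J. Beenakker, Nucl. Phys. B **422**, 515 (1994).

[4] T. S. Kobayakawa, Y. Hatsugai, M. Kohmoto and A. Zee, *Universal behavior of correlations between eigenvalues of random matrices*, arXiv preprint (September 1994).

[5] K. Johansson, Duke Math. J. **91**, 151 (1998).

[6] G. Borot and A. Guionnet, Commun. Math. Phys. **317**, 447 (2013).

[7] F. Bekerman, T. Leblé and S. Serfaty, Electron. J. Probab. **23** (2018); arXiv:1706.09663.

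[8] J. Breuer and M. Duits, J. Amer. Math. Soc. **30**, 27 (2017); arXiv:1309.6224.

[9] V. Totik, *Weighted Approximation with Varying Weight*, Lecture Notes in Math. 1569 (Springer, 1994).

[10] E. Levin and D. S. Lubinsky, *Bounds and Asymptotics for Orthogonal Polynomials for Varying Weights* (Springer, 2018).

[11] S. A. Denisov and M. L. Yattselev, *Asymptotics of polynomials orthogonal on an interval with varying weights*, arXiv:2608.05236.

[12] E. B. Saff and V. Totik, *Logarithmic Potentials with External Fields* (Springer, 1997).

[13] C. Remling, Ann. of Math. **174**, 125 (2011).

[14] M. Reed and B. Simon, *Methods of Modern Mathematical Physics III: Scattering Theory* (Academic Press, 1979).

[15] B. Simon, *Regularity and the Cesàro–Nevai class*, arXiv:0711.2695.

[16] G. Mastroianni and V. Totik, Constr. Approx. **16**, 37 (2000).

[17] B. Simon, *Orthogonal Polynomials on the Unit Circle*, Parts 1 and 2 (AMS, 2005).

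[18] J. S. Geronimo and W. Van Assche, Trans. Amer. Math. Soc. **308**, 559 (1988).

[19] M. Shub and D. Sullivan, Ergodic Theory Dynam. Systems **5**, 285 (1985).

[20] G. Borot, A. Guionnet and K. K. Kozlowski, Int. Math. Res. Not. **2015**, 10451 (2015).

[21] M. Shcherbina, J. Stat. Phys. **151**, 1004 (2013).

[22] A. M. Khorunzhy, B. A. Khoruzhenko and L. A. Pastur, J. Math. Phys. **37**, 5033 (1996).
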